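\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prob}{Problem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{conj}{Conjecture}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hst}{\overline{H_{s,t}}}
\newcommand{\Pet}{\overline{H^\star}}

\begin{document}
\title{Spectral extrema of $K_{s,t}$-minor free graphs--A short proof of the Zhai--Lin theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\flushleft\large\bf Abstract}
For $2\leq s\leq t$, Tait conjectured which $K_{s,t}$-minor free graph of large order has the greatest spectral radius.
Zhai and Lin [J. Combin. Theory Ser. B 157 (2022) 184--215] showed that his graph is the answer outside three exceptional cases, and found the extremal graph in each of these.
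We give a short proof of their theorem for all $s$, $t$ and all residues of the order.
The problem is reduced to optimizing three integers defined by degree deficiencies.
A count around a vertex of maximum degree then handles all components with more than $t+1$ vertices, and one chain of inequalities decides how the components combine.
The only result on minors that we assume is Mader's linear bound on the number of edges.

\section{Introduction}

Tur\'{a}n-type problems concern the largest size of a graph that avoids a given configuration.
In their spectral versions, the size of $G$ is replaced by the spectral radius $\rho(G)$, the largest eigenvalue of the adjacency matrix $A(G)$.
Here the configuration is a \emph{minor}, that is, a graph obtainable by deleting vertices, deleting edges and contracting edges.

\begin{prob}\label{prob}
For a fixed graph $H$, which $H$-minor free graphs on $n$ vertices have the greatest spectral radius?
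\end{prob}

Tait and Tobin \cite{TT} answered the corresponding questions for planar and outerplanar graphs of large order.
For large $n$, Nikiforov \cite{NIKI} studied Problem \ref{prob} with $H=K_{2,t}$, and Tait \cite{Tait} solved it for complete graphs $H$.
Tait also obtained the next theorem and proposed an extension of it. We write $\nabla$ for the join.

\begin{thm}[\cite{Tait}]
If $2\leq s\leq t$ and $n=pt+s-1$ is sufficiently large, then $K_{s-1}\nabla pK_t$ is the only $K_{s,t}$-minor free graph of order $n$ with maximum spectral radius.
\end{thm}

\begin{conj}[\cite{Tait}]\label{conj}
If $n-s+1=pt+q$ with $1\leq q\leq t$, and $n$ is sufficiently large, then the extremal graph is $K_{s-1}\nabla(pK_t\cup K_q)$.
\end{conj}

Zhai and Lin \cite{ZL} settled Conjecture \ref{conj}, and we keep their notation. Put
$$\beta=\Big\lfloor\frac{t+1}{s+1}\Big\rfloor,\qquad H_{s,t}=(\beta-1)K_{1,s}\cup K_{1,\,t-(\beta-1)(s+1)}.$$
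Thus $H_{s,t}$ has $t+1$ vertices and consists of $\beta$ stars, each with at least $s$ leaves.
A bar denotes the complement, and $H^\star$ is the Petersen graph.
For $\beta=2$, the graph $S^1(\Hst)$ arises from $\Hst$ by subdividing once the edge between the centers of the two stars. This is the edge of least degree sum.

\begin{thm}[Zhai and Lin \cite{ZL}]\label{main}
Fix $2\leq s\leq t$. For sufficiently large $n$, write $n-s+1=pt+q$ with $1\leq q\leq t$.
If $G^\star$ has maximum spectral radius among the $K_{s,t}$-minor free graphs of order $n$, then
$$G^\star\cong\begin{cases}
K_{s-1}\nabla\big((p-1)K_t\cup\Pet\big)&\text{if }(q,t,\beta)=(2,8,1);\\
K_{s-1}\nabla\big((p-1)K_t\cup S^1(\Hst)\big)&\text{if }(q,\beta)=(2,2);\\
K_{s-1}\nabla\big((p-q)K_t\cup q\Hst\big)&\text{if }q\leq2(\beta-1)\text{ and }(q,\beta)\neq(2,2);\\
K_{s-1}\nabla\big(pK_t\cup K_q\big)&\text{otherwise.}
\end{cases}$$
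\end{thm}

The proof in \cite{ZL} quotes three groups of results: Tait's lemma that $G^\star$ has $s-1$ dominating vertices, the Ding--Johnson--Seymour edge bound for connected $K_{1,t}$-minor free graphs \cite{DJS}, and earlier solutions for $t\leq3$.
It goes on to develop a majorization principle from pairs of eigenvectors, to classify dense graphs of order $t+2$ by the cut sets of their complements, and to exclude order $t+3$ by a further case analysis.
Zhai, Fang and Lin \cite{ZFL} later extended the theorem to complete multipartite minors, using stability and absorption.
Liu and O \cite{LO} proved a hypergraph version, whose component analysis follows the outline of \cite{ZL}.

In this paper, Theorem \ref{main} is proved without quoting these three groups of results, and without majorization, cut sets or a case analysis for order $t+3$.
We measure a graph by the amounts by which its degrees fall short of $t-1$.
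The main savings are Lemma \ref{clique}, which breaks every tie with a union of cliques; Theorem \ref{large}, which treats all orders above $t+1$ together; and Lemma \ref{count}, which finds the orders of the components by one count.
The separate results of \cite{ZL} on $K_{1,t}$-minors are not considered here.

Several ingredients come from earlier work.
The plan of studying the components outside the dominating clique, Lemmas \ref{join} and \ref{examples}, and the edge count in Theorem \ref{tplus1} are due to Zhai and Lin \cite{ZL}.
Lemma \ref{dom} is Tait's, and our proof condenses his argument. Lemma \ref{few} is a form of a bound of Thomason \cite{Th}, with a standard proof.
The expansion in Lemma \ref{opt} is a variant of the walk series used by Zhang \cite{Zhang} and by Linz, Lu and Wang \cite{LLW}.
Its first term recovers the edge maximality proved in \cite{ZFL}, and sums of squared degrees also replace majorization in \cite{LO}.
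Finally, the edge bound derived for optimal graphs in Theorem \ref{large} is a special case of the one in \cite{DJS}. We count directly because we need its equality cases.

\section{Preliminaries}

We write $|G|$, $e(G)$, $\delta(G)$ and $\Delta(G)$ for the order, size, minimum degree and maximum degree of $G$.
For a vertex set $Y$, let $N(Y)$ be the set of vertices outside $Y$ with a neighbor in $Y$, let $d_Y(u)$ be the number of neighbors of $u$ in $Y$, and let $e(Y)=e(G[Y])$.
The number of edges between disjoint sets $Y$ and $Z$ is $e(Y,Z)$.
The symbols $s,t,n,p,q,\beta,G^\star$ have the same meaning as in Theorem \ref{main}, and $\rho=\rho(G^\star)$.
Implicit constants depend only on $s$ and $t$.

\begin{lem}[Mader \cite{Mader}]\label{mader}
There is a constant $c=c(s,t)$ such that $e(G)\leq c|G|$ for every $K_{s,t}$-minor free graph $G$. In particular, every such graph has a vertex of degree at most $2c$.
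\end{lem}

Call a graph \emph{admissible} if it has no $K_{a,t+1-a}$-minor with $1\leq a\leq s$; this is the $(s,t)$-property of \cite{ZL}.
Admissible graphs have maximum degree at most $t-1$.
Graphs of order at most $t$ are admissible, and so are disjoint unions of admissible graphs.

\begin{lem}\label{join}
$K_{s-1}\nabla H$ is $K_{s,t}$-minor free if and only if $H$ is admissible.
\end{lem}

\begin{proof}
Given a $K_{s,t}$-minor, discard $s-1$ branch sets, including all that meet $K_{s-1}$.
The others form a $K_{a,t+1-a}$-minor of $H$ with $1\leq a\leq s$.
Conversely, such a minor becomes a $K_{s,t}$-minor when $s-a$ vertices of $K_{s-1}$ are added to its first side and $a-1$ to its second.
\end{proof}

\begin{lem}\label{few}
Let $G$ be $K_{s,t}$-minor free, $L\subseteq V(G)$ and $B=\{v\notin L: d_L(v)\geq s\}$. Then $|B|=O(|L|)$.
\end{lem}

\begin{proof}
Start with the edgeless graph $J$ on $L$ and examine the vertices of $B$ in turn.
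If the current vertex has two neighbors in $L$ that are not yet adjacent in $J$, join one such pair.
The final graph $J$ is a minor of $G$, so $e(J)\leq c|L|$.
By repeatedly deleting a vertex of degree at most $2c$, we see that $J$ has at most $4^c|L|$ cliques of order $s$.
A vertex of $B$ that produced no edge is a common neighbor in $G$ of such a clique, and any $s$ vertices have fewer than $t$ common neighbors.
Hence $|B|\leq(c+4^ct)|L|$.
\end{proof}

\begin{lem}\label{dom}
$G^\star$ has a set $K$ of $s-1$ vertices of degree $n-1$.
\end{lem}

\begin{proof}
Put $k=s-1$, and let $X=(x_v)$ be a nonnegative eigenvector for $\rho$ with largest entry $1$.
By Lemma \ref{join}, $\rho^2\geq\rho(K_{k,n-k})^2=k(n-k)$.
Let $L=\{v:x_v>n^{-1/4}\}$. Summing $\rho x_v\leq d(v)$ over $L$ gives $|L|=O(n^{3/4})$.
With $B$ as in Lemma \ref{few}, we therefore have $e(L\cup B)=o(n)$.

For $v\notin L\cup B$, let $y_v=\sum_{w\in N(v)\cap L}x_w$, a sum of at most $k$ entries.
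In the identity $\rho^2x_u=\sum_{v\in N(u)}\sum_{w\in N(v)}x_w$, the terms with $w\notin L$ total at most $2cn^{3/4}$, and those with $w\in L$ and $v\in L\cup B$ total at most $2e(L\cup B)$.
So, uniformly in $u$,
\begin{equation}\label{walk}
knx_u\leq\sum_{v\in N(u)\setminus(L\cup B)}y_v+o(n)\leq k\,d(u)+o(n).
\end{equation}
Taking $x_u=1$, we find a vertex $v\notin L\cup B$ with $y_v\geq k-o(1)$.
Then $K=N(v)\cap L$ consists of $k$ vertices with entries $1-o(1)$.
By \eqref{walk}, their common neighborhood $T$ has $n-o(n)$ vertices.
Every $u\notin K$ has $d_T(u)<t$, since $G^\star$ contains no $K_{s,t}$. Thus $d(u)=o(n)$, and \eqref{walk} gives $x_u=o(1)$.

Suppose that $K$ is not a clique.
At most $n/2$ vertices have degree above $4c$, so there is a set $Z\subseteq T$ of $k$ vertices of degree at most $4c$.
Form $G'$ by deleting all edges at $Z$ and making $K$ a clique.
Contracting a perfect matching between $Z$ and $K$ shows that $G'-Z$ is a minor of $G^\star$, so $G'$ is $K_{s,t}$-minor free.
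But $X^T(A(G')-A(G^\star))X\geq2-o(1)>0$, a contradiction. Hence $K$ is a clique.

Suppose that some vertices lie outside $K\cup T$.
By Lemma \ref{mader}, one of them, say $u$, has at most $2c+t$ neighbors outside $K$. Hence
\begin{equation}\label{gain}
\rho x_u\leq k-1+o(1)<\sum_{w\in K}x_w.
\end{equation}
Form $G''$ by changing the neighborhood of $u$ to $K$.
In a $K_{s,t}$-minor of $G''$, the set $\{u\}$ cannot be a branch set, as $|K|<s$. Moreover, $u$ can be dropped from any larger branch set, as $K$ is a clique.
So $G''$ is $K_{s,t}$-minor free, and $\rho(G'')\leq\rho$.
By \eqref{gain}, $X^TA(G'')X\geq\rho X^TX$, which forces $A(G'')X=\rho X$.
At the vertex $u$, this contradicts \eqref{gain}.
\end{proof}

We now remove eigenvalues from the problem.

\begin{definition}
The \emph{deficiency} of a vertex $v$ in an admissible graph $H$ is $f(v)=t-1-d_H(v)\geq0$. Set
$$D(H)=\sum_vf(v)=(t-1)|H|-2e(H),\qquad Q(H)=\sum_vf(v)^2,\qquad R(H)=\sum_{uv\in E(H)}f(u)f(v).$$
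We call $H$ \emph{optimal} if it lexicographically minimizes $(D,-Q,-R)$ among the admissible graphs of its order.
\end{definition}

All three quantities are additive over components. Therefore each component of an optimal graph is optimal.

\begin{lem}\label{opt}
$G^\star-K$ is optimal.
\end{lem}

\begin{proof}
Let $k=s-1$, and let $H$ be any admissible graph of order $m=n-k$.
Put $G=K_k\nabla H$, $M=\rho I-A(H)$ and $w(H)=\one^TM^{-1}\one$.
Let $Y$ be the vector equal to $1$ on $K_k$ and to $kM^{-1}\one$ on $H$.
Then $(\rho I-A(G))Y$ vanishes on $H$ and has the constant value $\rho-k+1-kw(H)$ on $K_k$.
This value is nonnegative, because $\rho(G)\leq\rho$ gives $Y^T(\rho I-A(G))Y\geq0$.
It is zero for $G=G^\star$, because $(\rho I-A(G^\star))Y$ is orthogonal to the positive Perron vector.
Hence $G^\star-K$ maximizes $w$.

With $\lambda=\rho-t+1$ we have $\lambda\one=M\one-f$, and so $\lambda^2w(H)=\lambda m-D(H)+f^TM^{-1}f$.
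Consequently $G^\star-K$ minimizes
\begin{equation}\label{series}
\Phi(H)=D(H)-\sum_{i\geq0}\frac{f^TA(H)^if}{\rho^{i+1}}
=D(H)-\frac{Q(H)}{\rho}-\frac{2R(H)}{\rho^2}+O\Big(\frac{D(H)}{\rho^3}\Big).
\end{equation}
Here we used $0\leq f^TA(H)^if\leq t^{i+1}D(H)$, which also gives $D(H)/2\leq\Phi(H)\leq D(H)$.
Since $D(pK_t\cup K_q)=q(t-q)\leq t^2/4$, both $G^\star-K$ and the optimal graphs of order $m$ have $D\leq t^2$.
For such graphs, $D,Q,R$ are bounded integers.
As $\rho\to\infty$, \eqref{series} shows that a lexicographically smaller $(D,-Q,-R)$ gives a smaller $\Phi$.
\end{proof}

\begin{lem}\label{clique}
Let $H$ be optimal, with $|H|\equiv r\pmod t$ and $0\leq r<t$. Then $D(H)\leq r(t-r)$.
If equality holds, $r\geq1$ and $\delta(H)\geq r-1$, then $K_r$ is a component of $H$.
\end{lem}

\begin{proof}
The graph $H_0=\lfloor|H|/t\rfloor K_t\cup K_r$ has $D(H_0)=r(t-r)$, which proves the inequality.
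Under the further assumptions, all deficiencies in $H$ are at most $t-r$, so $Q(H)\leq(t-r)D(H)=Q(H_0)$.
Optimality forces equality. Thus $r$ vertices have deficiency $t-r$, and the others have deficiency $0$.
Since $R(H)\geq R(H_0)=\binom r2(t-r)^2$, these $r$ vertices are pairwise adjacent.
They have degree $r-1$, so they form a component.
\end{proof}

\section{Characterization of the Optimal Components}

An optimal graph of order at most $t$ is complete. In this section we deal with larger orders.

\begin{thm}\label{tplus1}
A graph $H$ of order $t+1$ is admissible exactly when all components of $\overline H$ have more than $s$ vertices.
In that case $D(H)\geq t+1-2\beta$, with equality if and only if $\overline H$ is a forest with $\beta$ components.
The only optimal graph of order $t+1$ is $\Hst$.
\end{thm}

\begin{proof}
A $K_{a,t+1-a}$-minor of $H$ is a spanning subgraph, and it exists precisely when some union of components of $\overline H$ has $a$ vertices. This proves the first assertion.

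Let $H$ be admissible, and let the components of $\overline H$ have orders $h_1,\ldots,h_\ell$; then $\ell\leq\beta$.
Since $f(v)=d_{\overline H}(v)-1$, the $i$th component contributes at least $h_i-2$ to $D(H)$, with equality exactly for a tree. This proves the second assertion.

A tree contributes at most $(h_i-2)^2$ to $Q(H)$, with equality exactly for a star.
Subject to $h_i\geq s+1$ and $\sum_{i=1}^\beta h_i=t+1$, strict convexity shows that $\sum(h_i-2)^2$ is largest exactly when at most one $h_i$ exceeds $s+1$.
\end{proof}

Note that $\delta(\Hst)=(\beta-1)(s+1)$, so $\Hst$ is connected only if $\beta\geq2$.
When $\beta=2$, we abbreviate $S^1(\Hst)$ to $S$.
The nonzero deficiencies in $\Hst$ are then $s-1$ and $t-s-2$, with sum $t-3$. Subdivision adds a vertex of deficiency $t-3$. Hence
\begin{equation}\label{S}
D(S)=2(t-3)=2D(\Hst),\qquad Q(S)=Q(\Hst)+(t-3)^2>2Q(\Hst).
\end{equation}
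When $t=8$, every vertex of $\Pet$ has deficiency $1$, so $D(\Pet)=Q(\Pet)=10$.

\begin{lem}\label{examples}
$\Pet$ is admissible if $t=8$, and $S$ is admissible if $\beta=2$.
\end{lem}

\begin{proof}
Let $H$ be either graph. It is connected of order $t+2$, so each minor of order $t+1$ is a subgraph of a contraction $H/xy$ with $xy\in E(H)$.
The complement of $H/xy$ is $\overline H-\{x,y\}$ together with a vertex joined to the common neighbors of $x,y$ in $\overline H$.
By Theorem \ref{tplus1}, $H/xy$ is therefore admissible if $\overline H$ has diameter two and $\overline H-\{x,y\}$ is connected.

The Petersen graph has diameter two and is $3$-connected.
The graph $\overline S$ is a $5$-cycle with two nonadjacent vertices blown up into independent sets of size at least $s\geq2$, so it too has diameter two.
If $x$ or $y$ lies in one of these sets, then deleting $x,y$ empties at most one of the five classes and leaves a connected graph.
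Otherwise $xy$ is incident with the subdividing vertex, and $S/xy\cong\Hst$.
\end{proof}

\begin{lem}\label{grow}
Let $H$ be a connected admissible graph, let $Y\neq\varnothing$ induce a connected subgraph, and put $U=V(H)\setminus(Y\cup N(Y))$.
Then $|N(Y)|=t-1-j$ for some $j\geq0$.
Every $u\notin Y$ has $d_U(u)\leq j+2$, and $d_U(u)\leq j+1$ if $u$ is within distance two of $Y$.
If $j=0$, then $H[U]$ is a disjoint union of paths.
\end{lem}

\begin{proof}
Contracting $Y$ shows that $|N(Y)|\leq t-1$.
Let $P$ be the vertex set of a shortest path from $Y$ to $u$.
The set $N(Y\cup P)$ also has at most $t-1$ vertices, and $t-2-j$ of them lie in $N(Y)$.
So $u$ has at most $j+1$ neighbors in $U\setminus P$.
It has at most one neighbor in $U\cap P$, and none if it is within distance two of $Y$.
Finally, if $j=0$, each component of $H[U]$ has maximum degree at most $2$. It also contains a vertex at distance two from $Y$, whose degree in $H[U]$ is at most $1$.
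\end{proof}

\begin{thm}\label{large}
Let $H$ be a connected optimal graph with $|H|\geq t+2$. Then $|H|=t+2$, $D(H)=2(t-3)$ and $\delta(H)\geq2$.
If $\beta=1$, then $t=8$ and $H\cong\Pet$. If $\beta=2$, then $H\cong S$.
\end{thm}

\begin{proof}
Since $2\leq\Delta(H)\leq t-1$, we have $t\geq3$.
Write $|H|=t+r$, and let $r_0\in\{0,\ldots,t-1\}$ be the residue of $r$ modulo $t$. By Lemma \ref{clique},
\begin{equation}\label{upper}
D(H)\leq r_0(t-r_0)\leq r_0(t-3)+2.
\end{equation}
The second inequality is strict unless $r_0\in\{1,2\}$. In that case the first is strict by the same lemma, as $H$ is connected.
Thus $D(H)<r(t-3)+2$. Since $D(H)=r(t-3)+2\big(\binom t2+r-e(H)\big)$, we obtain
\begin{equation}\label{dense}
e(H)\geq\binom t2+r,\qquad\text{or equivalently}\qquad D(H)\leq r(t-3).
\end{equation}
Let $v$ be any vertex of maximum degree $\Delta=t-1-j$. Put $W=N(v)$ and $U=V(H)\setminus(W\cup\{v\})$, so that $|U|=r+j$.

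\begin{claim}\label{low}
If $j\geq1$, then equality holds in \eqref{dense}, $t\geq5$, and $H$ is $(t-2)$-regular.
\end{claim}

\begin{proof}
Lemma \ref{grow} with $Y=\{v\}$ gives $e(W,U)\leq(j+1)\Delta$ and $2e(U)\leq(j+2)|U|$. Also, by \eqref{upper},
$$j(t+r)\leq D(H)\leq r_0(t-r_0)\leq t^2/4.$$
If $r\geq t$, then $t\geq8j$, and we reach the contradiction
$$D(H)>\sum_{u\in U}f(u)=(t-1)|U|-2e(U)-e(W,U)\geq(t-3-j)t-(j+1)t\geq t(t-6j)\geq\frac{t^2}4.$$
So $r=r_0<t$ and $2rj<r(t-r)$. Hence $2j<t-r$, which says that $|U|\leq\Delta$. We next show that
\begin{equation}\label{sumU}
e(W,U)+2e(U)\leq(j+1)(\Delta+|U|).
\end{equation}
If $d_U(w)\leq j$ for all $w\in W$, the left side is at most $j\Delta+(j+2)|U|$, which suffices.
Otherwise some $w\in W$ has a set $U_1$ of exactly $j+1$ neighbors in $U$.
Then $|N(\{v,w\})|=t-1$, and $U_2=U\setminus U_1$ has $r-1$ vertices.
Lemma \ref{grow} with $Y=\{v,w\}$ gives $e(U_1,U_2)\leq j+1$ and $e(U_2)\leq r-2$.
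The vertices of $U_1$ are at distance two from $v$, so
$$2e(U)=\sum_{u\in U_1}d_U(u)+e(U_1,U_2)+2e(U_2)\leq(j+1)^2+(j+1)+2(r-2)\leq(j+1)|U|,$$
and \eqref{sumU} follows again.

Each vertex of $W\cup\{v\}$ has deficiency at least $j$. Together with \eqref{sumU}, this yields
$$D(H)\geq j(\Delta+1)+(t-1)|U|-(j+1)(\Delta+|U|)=r(t-3)+(j-1)(\Delta-r).$$
Since $\Delta\geq|U|>r$, equality holds here and in \eqref{dense}, and $j=1$. Thus $t=\Delta+2\geq5$, and all neighbors of $v$ have degree $\Delta$.
As $v$ was an arbitrary vertex of degree $\Delta$ and $H$ is connected, $H$ is regular.
\end{proof}

When $j=0$, Lemma \ref{grow} shows that $H[U]$ is a union of paths, that only their ends have neighbors in $W$, and that each vertex of $W$ has at most one neighbor in $U$.
Let $W_1$ be the set of those $x\in W$ that have such a neighbor, and denote this neighbor by $x'$. Let $F=\overline H[W]$. Then
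\begin{equation}\label{edges}
e(H)=\binom t2-e(F)+|W_1|+e(U),\qquad e(U)\leq r-1.
\end{equation}
No connected set has $t$ neighbors. Applied to $\{x,y\}$ and to $\{x,x'\}$, this gives two facts.
\begin{itemize}
\item[(i)] If $x,y\in W_1$ and $x'\neq y'$, then $x$ and $y$ are within distance two in $F$.
Otherwise $xy\in E(H)$ and $N(\{x,y\})\supseteq(W\setminus\{x,y\})\cup\{v,x',y'\}$.
\item[(ii)] If $x\in W_1$ and $x'$ has a neighbor $u\in U$, then some $F$-neighbor of $x$ is not adjacent to $x'$ in $H$.
Otherwise $N(\{x,x'\})\supseteq(W\setminus\{x\})\cup\{v,u\}$.
\end{itemize}

\begin{claim}\label{high}
If $j=0$, then equality holds in \eqref{dense}, $\delta(H)\geq2$, and $H[U]$ is a path.
Contracting this path gives a graph $H'$ whose complement is a forest with two components. In particular, $\beta\geq2$ and $t\geq5$.
\end{claim}

\begin{proof}
Suppose that only one vertex of $U$ has neighbors in $W$. Then $H[U]$ is connected, and by (ii) every vertex of $W_1$ has an $F$-neighbor outside $W_1$.
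So $e(F)\geq|W_1|$, and \eqref{edges} contradicts \eqref{dense}.

Thus at least two vertices of $U$ have neighbors in $W$.
By (i), $W_1$ lies in one component of $F$, so $e(F)\geq|W_1|-1$.
Now \eqref{dense} and \eqref{edges} force equality throughout.
Hence $H[U]$ is a path, both of its ends have neighbors in $W$, and $F$ consists of a tree on $W_1$ and isolated vertices.
Vertices of $U\cup W_1$ have degree at least $2$, and all others have degree $t-1\geq2$.

The complement of $H'$ consists of the tree on $W_1$ and a star centered at the contracted vertex, with leaf set $\{v\}\cup(W\setminus W_1)$.
Since $H'$ is admissible of order $t+1$, Theorem \ref{tplus1} gives $t+1\geq2(s+1)$.
\end{proof}

In both cases, $D(H)=r(t-3)$, $\delta(H)\geq2$ and $t\geq5$.
By \eqref{upper}, $(r-r_0)(t-3)\leq2$, so $r=r_0$. Then $r(t-3)\leq r(t-r)$, so $r\leq3$.
If $r=3$, Lemma \ref{clique} would make $K_3$ a component of $H$. Therefore $r=2$, and it remains to identify $H$ when $\beta\leq2$.

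First let $j\geq1$. By Claim \ref{low}, $t+2=D(H)=2(t-3)$. So $t=8$, and $\overline H$ is cubic of order $10$.
For each $xy\in E(H)$ we have $|N(\{x,y\})|\leq7$, so $x$ and $y$ have a common neighbor in $\overline H$.
A cubic graph of diameter two on $1+3+6$ vertices has girth five, and is thus the Petersen graph.
Hence $H\cong\Pet$. This is not optimal if $\beta=2$, because then $D(S)=10$ and $Q(S)>25$ by \eqref{S}.

Now let $j=0$, so that $\beta=2$. Write $U=\{u_1,u_2\}$ and $a_i=d_W(u_i)\geq1$.
By Claim \ref{high} and Theorem \ref{tplus1}, $D(H')=D(\Hst)$ and $Q(H')\leq Q(\Hst)$, with equality only if $H'\cong\Hst$.
Passing from $H$ to $H'$ replaces the deficiencies $t-2-a_1$ and $t-2-a_2$ by $t-1-a_1-a_2$, and changes no others. Hence
$$Q(H)=Q(H')+(t-3)^2-2(a_1-1)(a_2-1)\leq Q(S).$$
Since $D(H)=D(S)$, optimality forces equality. So $H'\cong\Hst$ and, say, $u_2$ has just one neighbor $y$ in $W$.
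By (ii), every other vertex of $W_1$ is adjacent to $y$ in $F$.
Thus $y$ and the contracted vertex are the centers of the two stars of $\overline{H'}$, and $u_2$ subdivides the edge between them. That is, $H\cong S$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $H=G^\star-K$. By Lemma \ref{opt}, $H$ is an optimal graph of order $pt+q$.
Its components of order at most $t$ are cliques.
At most one has order less than $t$, since $K_{i-1}\cup K_{j+1}$ has more edges than $K_i\cup K_j$ for $1\leq i\leq j<t$.
Let $a$ be the order of this component, with $a=0$ if there is none.
Call a component $C$ \emph{large} if $|C|>t$, and let $z$ be the sum of $|C|-t$ over the large components.
Then $a+z\equiv q\pmod t$.

Put $b=\max\{3,2\beta-1\}$.
By Theorems \ref{tplus1} and \ref{large}, a large component $C$ is either $\Hst$, with $\beta\geq2$ and $D(C)=t-b$, or has order $t+2$ and $D(C)=2(t-3)$. Consequently,
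\begin{equation}\label{lower}
D(H)\geq a(t-a)+z(t-b),
\end{equation}
and the inequality is strict if $b>3$ and some component has order $t+2$.
On the other hand, compare $H$ with $(p-q)K_t\cup q\Hst$ when $\beta\geq2$, and with $(p-1)K_t\cup\Pet$ when $(q,t,\beta)=(2,8,1)$. This gives
\begin{equation}\label{candidates}
D(H)\leq q(t-b)\qquad\text{if $\beta\geq2$ or $(q,t,\beta)=(2,8,1)$.}
\end{equation}

\begin{lem}\label{count}
We have $z>0$ if and only if $q\leq2(\beta-1)$ or $(q,t,\beta)=(2,8,1)$.
In that case $a=0$, $z=q$, and a component of order $t+2$ can occur only if $\beta\leq2$.
\end{lem}

\begin{proof}
Under either condition, $q<b$ and \eqref{candidates} gives $D(H)<q(t-q)$. So $H\not\cong pK_t\cup K_q$, that is, $z>0$.

Conversely, let $z>0$ and put $\mu=\max\{q,b\}$.
If $\beta=1$, then $t=8$ and $\Pet$ is a component. In this case $10\leq D(H)\leq q(8-q)$, so $q\geq2$.
For every $\beta$ we therefore have $b<t$, and Lemma \ref{clique} and \eqref{candidates} give $D(H)\leq q(t-\mu)$.

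If $a>q$, then $a+z\geq t+q$. Thus $z>q$, and \eqref{lower} gives $D(H)>q(t-b)\geq q(t-\mu)$, a contradiction.
Hence $a\leq q\leq\mu$. Since $a+z\geq q$, we obtain
$$q(t-\mu)\geq D(H)\geq a(t-a)+z(t-b)\geq(a+z)(t-\mu)\geq q(t-\mu).$$
All these are equalities. As $z>0$, the third gives $\mu=b<t$ and $a(\mu-a)=0$, and then the fourth gives $a+z=q$.
So $a<\mu$, whence $a=0$ and $z=q\leq b$.
By the second equality, order $t+2$ can occur only if $b=3$, that is, $\beta\leq2$.

It follows that $\delta(H)\geq b-1$. Indeed, $\delta(K_t)=t-1$ and $\delta(\Hst)\geq2\beta-2$, while components of order $t+2$ have minimum degree at least $2$.
If $q=b$, Lemma \ref{clique} would then give a component $K_q$, contrary to $a=0$.
Hence $q<b$. This means $q\leq2(\beta-1)$ if $\beta\geq2$, and $(q,t)=(2,8)$ if $\beta=1$.
\end{proof}

We can now read off $H$. In the last case of Theorem \ref{main}, Lemma \ref{count} gives $z=0$, and so $H\cong pK_t\cup K_q$.
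In the first three cases, $z=q$ and every component that is not large is $K_t$.
\begin{itemize}
\item If $(q,t,\beta)=(2,8,1)$, the only possible large component is $\Pet$. So $H\cong(p-1)K_t\cup\Pet$.
\item If $q=\beta=2$, then $H$ is $(p-2)K_t\cup2\Hst$ or $(p-1)K_t\cup S$. By \eqref{S}, these have the same $D$, and the latter has the larger $Q$. So $H\cong(p-1)K_t\cup S$.
\item If $q\leq2(\beta-1)$ and $(q,\beta)\neq(2,2)$, then $q=1$ or $\beta\geq3$. Either condition excludes order $t+2$. So $H\cong(p-q)K_t\cup q\Hst$.
\end{itemize}
Since $G^\star\cong K_{s-1}\nabla H$, Theorem \ref{main} follows.\qed

\end{document}
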